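\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\AT}{\mathrm{AT}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{The Heavy-tailed Frog Model at the Exponent $\alpha=d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
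\maketitle

\begin{abstract}
We consider the frog model on $\Z^d$, $d\ge2$, in which each particle lives for $\ell$ steps and moves with a symmetric kernel $Q(x,y)\asymp|x-y|^{-2d}$. This is the borderline between the polylogarithmic and linear regimes of Angel, Hermon and Shi, who proved a linear upper bound on the activation time and conjectured a power law.

We determine the activation time up to constants at every supercritical particle density. If $Q$ is homogeneous up to a polynomially small relative error, the time needed to spread to distance $L$ is of exact order $L^\theta$ for some $\theta\in(0,1)$. For a general kernel the upper and lower bounds still match, at a deterministic scale lying between two powers of $L$ with exponents in $(0,1)$. That scale need not have an exponent, so the conjectured power law fails without some regularity of $Q$.
\end{abstract}

\section{Introduction}

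In the \textbf{frog model} on $\Z^d$, each site initially carries an independent Poisson$(\lambda)$ number of sleeping particles, and those at the origin $o$ are woken at time $0$. A woken particle performs $\ell$ steps of a random walk with kernel $Q$, wakes all particles that it meets, and is then removed. We call $\lambda$ the \textbf{particle density} and $\ell$ the \textbf{lifespan}. The \textbf{activation time} $\AT(x)\in[0,\infty]$ is the first time at which $x$ is visited. For immortal simple random walks it grows linearly in $|x|$ \cite{AMP,RS}. The phase transition between extinction and survival for finite lifespans is studied, in continuous time, in \cite{ADHS,MK}.

Angel, Hermon and Shi \cite{AHS} considered symmetric kernels with $Q(x,y)\asymp|x-y|^{-(d+\alpha)}$. For $d\ge2$ and a large fixed lifespan, they showed that spreading to distance $L$ takes polylogarithmic time if $\alpha<d$ and linear time if $\alpha>d$. At $\alpha=d$ their main theorem \cite[Theorem 2.1]{AHS} gives the upper bound $O(L)$, and they conjectured that the true order is $L^\theta$ with $\theta\in(0,1)$ \cite[Conjecture 2.6]{AHS}. This case is scale invariant: for every $L$, a box of side $L$ contains on average of order one particles that jump a distance $L$. All scales therefore contribute to the activation time. In this paper we find its order for all $d\ge2$.

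\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item[-] $|\cdot|$ is the $\ell_\infty$-norm, $B_x(r)=\{y\in\Z^d:|y-x|\le r\}$ and $B(r)=B_o(r)$.
\item[-] $\cA(t)=\{x:\AT(x)\le t\}$, and $\cA(\infty)$ is the set of sites that are ever activated.
\item[-] $\P$ is the law of the model on $\Z^d$. Under $\P^+$ there is an additional \textbf{planted particle} at $o$. The law $\P_L^+$ is that of the model on the torus $\Z^d/L\Z^d$, with the projected kernel and a planted particle of lifespan $\ell_o$.
\item[-] $c,C$ are positive constants that may depend on $d,Q,\lambda,\ell$ and may change from line to line.
\end{itemize}

\section{Main Results}

Throughout, $d\ge2$, $\ell$ is a positive integer, and $Q$ is a symmetric translation-invariant transition kernel with
\begin{equation}\label{eq:Q}
c|x-y|^{-2d}\le Q(x,y)\le C|x-y|^{-2d},\qquad x\ne y .
\end{equation}
Let $\mathcal S=\{|\cA(\infty)|=\infty\}$ be the survival event and let $\lambda_c=\lambda_c(\ell,Q)=\inf\{\lambda:\P(\mathcal S)>0\}$. This threshold is finite by comparison with nearest-neighbour percolation. It tends to $0$ as $\ell\to\infty$ by the block construction of \cite[Section 4.1]{AHS}. Let $\rho_*$ be the probability that $o$ would be activated from infinitely many starting sites.

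\begin{theorem}\label{thm:scale}
Let $\lambda>\lambda_c$. There are $0<\theta_1\le\theta_2<1$ and a function $\Gamma$ with
\[
cL^{\theta_1}\le\Gamma(L)\le CL^{\theta_2},\qquad \Gamma(2L)\asymp\Gamma(L),
\]
such that the following hold under both $\P$ and $\P^+$.
\begin{enumerate}
\item For every $\eps>0$ there are $c_\eps,C_\eps>0$ such that for all large $L$, with probability at least $1-\eps$,
\[
\cA(c_\eps\Gamma(L))\subseteq B(L)\qquad\text{and}\qquad \cA(\infty)\cap B(L)\subseteq\cA(C_\eps\Gamma(L)).
\]
\item We have $0<\rho_*<1$, and $|\cA(\infty)\cap B(L)|/|B(L)|\to\rho_*\mathbf 1_{\mathcal S}$ in probability.
\end{enumerate}
\end{theorem}

Call $Q$ \textbf{regular} if $Q(o,x)=a(x)(1+O(|x|^{-c}))$, where $a$ is a positive function on $\R^d\setminus\{0\}$ that is homogeneous of degree $-2d$ and H\"older continuous on the unit sphere. For example, $Q(o,x)$ may be proportional to the power $-2d$ of any norm of $x$.

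\begin{theorem}\label{thm:power}
If $Q$ is regular and $\lambda>\lambda_c$, then Theorem \ref{thm:scale} holds with $\Gamma(L)=L^\theta$ for some $\theta=\theta(Q,\lambda,\ell)\in(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $Q_0$ satisfy our standing assumptions and let $\lambda>\lambda_c(\ell,Q_0)$. There is a kernel $Q$ satisfying the same assumptions, arbitrarily close to $Q_0$ in total variation, for which $\lambda>\lambda_c(\ell,Q)$ and $\log\Gamma(L)/\log L$ does not converge.
\end{theorem}

Conjecture 2.6 of \cite{AHS} asks for one exponent $\theta\in(0,1)$ with two properties, each holding with probability at least $1-\eps$. The first is $\AT(x)\ge c|x|^\theta$. The second, in the supercritical phase, is that $\cA(CL^\theta)$ contains a fraction $\rho$ of $B(L)$. By Theorem \ref{thm:scale}(2), the second property has to be read conditionally on survival, and $\rho$ cannot exceed $\rho_*$. With this reading, Theorem \ref{thm:power} proves the conjecture for regular kernels, all $\lambda>\lambda_c$ and all $\rho<\rho_*$. For $\lambda\le\lambda_c$ the first property follows by monotonicity in $\lambda$. Theorem \ref{thm:counter} shows that the conjecture is false under \eqref{eq:Q} alone. The conjecture also includes $d=1$, which we do not treat.

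On the torus we obtain the following sharp form of \cite[Theorem 2.1(2)]{AHS} at $\alpha=d$.

\begin{corollary}\label{cor:torus}
Let $\lambda>\lambda_c$, $\rho<\rho_*$ and $\eps>0$, and assume that $\ell_o\to\infty$ as $L\to\infty$. There are $c,C>0$ such that for all large $L$,
\[
\P_L^+\big(|\cA(c\Gamma(L))|\le\eps L^d\ \text{ and }\ |\cA(C\Gamma(L))|\ge\rho L^d\big)\ge1-\eps .
\]
Moreover, for every fixed $\lambda>0$ we have $\rho_*\to1$ as $\ell\to\infty$.
\end{corollary}

The closest earlier results concern undirected long-range percolation with independent edges, connection probabilities of order $|x-y|^{-2d}$, and all nearest-neighbour edges present. Coppersmith, Gamarnik and Sviridenko \cite{CGS} proved a sublinear upper bound on distances. The power law is due to Ding and Sly \cite{DS} for $d=1$ and to B\"aumler \cite{Ba} for all $d$, and the scaling limit is due to Ding, Fan and Huang \cite{DFH}. The case of missing nearest-neighbour edges is posed as an open problem in \cite{Ba}. In the frog model, edges are directed and dependent, and none is guaranteed to be present. There is no exact self-similarity, and the only symmetry besides translations is $x\mapsto-x$.

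In Section \ref{sec:lower} we define $\Gamma$ as a low quantile of a crossing time. The lower bounds then follow by counting coarse-grained paths, in the spirit of \cite{DS,Ba}. The main step, in Section \ref{sec:upper}, is to show that diameters of boxes are also of order $\Gamma$. Long jumps take the place of lattice symmetry there, and Talagrand's inequality compares low and high quantiles. The use of concentration for such a comparison is inspired by \cite{DDDF}. In Section \ref{sec:exponent} we obtain the power law by coupling the model with a rescaled copy of itself.

\section{Preliminaries}

\subsection{The Infection Graph}

The particles form a Poisson process of trajectories $w=(w_0,\dots,w_\ell)$ with intensity $\lambda\prod_jQ(w_{j-1},w_j)$. Let $G$ be the directed graph with an edge from $x$ to $y\ne x$ whenever a particle starting at $x$ visits $y$. The \textbf{span} of this edge is $|x-y|$. Paths are directed and self-avoiding, and the length $|\gamma|$ of a path is its number of edges. We write $D$ for the directed graph distance, and $D_U$ for the distance along paths inside $U$. The out-cluster of $x$ is $\{y:D(x,y)<\infty\}$, and the in-cluster is defined symmetrically. Under $\P$ we have $D(o,x)\le\AT(x)\le\ell D(o,x)$, so it suffices to study $D$.

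A walk from $x$ to $y$ with at most $\ell$ steps has a step of size at least $|x-y|/\ell$. Hence the expected number of particles that produce the edge $(x,y)$ is at most $CQ(x,y)$. Also, the number of particles that start in $U$ and have a step of size at least $r$ is Poisson with mean at most $C|U|r^{-d}$. We use these bounds without comment, together with three standard inequalities.
\begin{itemize}
\item[-] \textbf{Harris' inequality.} Decreasing events are positively correlated. Thus, if a union of $N$ increasing events has probability at least $1-\eps$, one of them has probability at least $1-\eps^{1/N}$.
\item[-] \textbf{The BK inequality} \cite{vdB}. The probability that several increasing events are witnessed by disjoint finite sets of particles is at most the product of their probabilities. Distinct edges of a path come from distinct particles.
\item[-] \textbf{Talagrand's inequality} \cite[Theorem 4.1.1]{Ta}. Let $\mathcal E,\mathcal F$ be events in a finite product of probability spaces. Suppose that each $\omega\in\mathcal E$ has a set of at most $N$ coordinates such that every $\omega'\in\mathcal F$ differs from $\omega$ in at least $j$ of them. Then $\P(\mathcal E)\P(\mathcal F)\le e^{-j^2/(4N)}$.
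\end{itemize}

\subsection{Hubs}

From now on $\lambda>\lambda_c$. The next proposition provides a substitute for nearest-neighbour edges. Its proof is deferred to Appendix \ref{app}.

\begin{proposition}\label{prop:hubs}
By Poisson thinning one can set aside a family of particles of positive density, the \textbf{reserve}, and construct a random set $\cH\subseteq\Z^d$ of \textbf{hubs} from the other particles and independent randomness, with the following property. For all $x$ and $u\ge1$, with probability at least $1-Ce^{-cu}$:
\begin{itemize}
\item[\rm(H1)] $|\cH\cap B_x(u)|\ge cu^d$;
\item[\rm(H2)] each point of $\cH\cap B_x(u)$ is joined to each other one by a path in $B_x(3u)$.
\end{itemize}
The paths in \textup{(H2)} can be chosen without using the reserve.
\end{proposition}

In particular, almost surely there are infinitely many hubs and they are all joined to one another. We write $\hat y$ for a hub nearest to $y$. Put $s=s(n)=\lceil e^{\sqrt{\log n}}\rceil$. Call a set $\cH$ a \textbf{backbone at scale $n$} if (H1) and (H2) hold for all $x\in B(n^2)$ and $\log^2n\le u\le n^2$, and in addition:
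\begin{itemize}
\item[(H3)] For every box $U\subseteq B(n^2)$ and every $x\in U$ that reaches at least $s$ sites by paths in $U$, there is a path of length at most $s$ from $x$ to $\cH$ that stays within distance $s$ of $U$. The same holds with all paths reversed.
\end{itemize}
Let $\cT_n$ be the event that the hubs form a backbone at scale $n$.

\begin{lemma}\label{lem:tame}
$\P(\cT_n^c)=O(n^{-j})$ for every $j$.
\end{lemma}

\begin{proof}
A union bound handles (H1) and (H2). Condition on $\cH$ and on the particles outside the reserve, and assume (H1), so that $|y-\hat y|\le\log^2n$ on $B(n^2)$. Explore the out-cluster of $x$ in $U$ breadth first. When a site $y$ is examined, reveal the particles that start at $y$. For the in-cluster, reveal instead the particles that visit $y$.

Stop if $y\in\cH$, or if the reserve contains the trajectory $(y,\hat y,y,\hat y,\dots)$. For the in-cluster use $(\hat y,y,\hat y,y,\dots)$. This trajectory has not been revealed earlier, since no examined site was a hub. It is present with probability at least $c(\log n)^{-4d\ell}$. Stopping at one of the first $s$ sites gives the required path. So the failure probability is at most $\exp(-cs(\log n)^{-4d\ell})$, and we sum over $U$ and $x$.
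\end{proof}

In Sections \ref{sec:lower}--\ref{sec:exponent}, the scales $m,n$ and the ratios $A,J,K$ are powers of $2$.

\section{Lower Bounds on Activation Time}\label{sec:lower}

The \textbf{$m$-blocks} are the sets $mv+[0,m)^d$, $v\in\Z^d$. Draw an arrow from block $v$ to block $v'$ if an edge of $G$ goes from the first to the second. This has probability at most $C|v-v'|^{-2d}$. Arrows out of distinct blocks are independent. The number of arrows out of a block is at most $3^d$ plus $\ell$ times a Poisson variable of bounded mean. Let $Z_k$ be the set of blocks that can be reached from a given block by at most $k$ arrows. Comparison with a branching process and Minkowski's inequality give, uniformly in $m$,
\begin{equation}\label{eq:Z}
\big(\E|Z_k|^q\big)^{1/q}\le C_q^k,\qquad q\ge1 .
\end{equation}
Put $b=2\cdot3^d+1$. A chain of at most $b$ arrows that covers a distance of order $A$ contains an arrow of length at least $cA$. Summing over self-avoiding chains, we find that with probability at least $1-CA^{-d}$,
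\begin{equation}\label{eq:few}
\text{every path that starts or ends in $B(m)$ and visits at most $b$ blocks stays in $B(Am)$.}
\end{equation}

Call a path \textbf{$m$-spread} if it visits at least $b$ of the $m$-blocks. Such a path visits three pairwise non-adjacent blocks, so it has three sites at mutual distances greater than $m$. Let $S_m$ be the least length of an $m$-spread path starting in $[0,m)^d$. For a constant $0<\delta<\P(\mathcal S)\wedge\frac12$ to be fixed shortly, define
\[
\Gamma(m)=\min\{t:\P(S_m\le t)>\delta\}.
\]
Then $1\le\Gamma(m)<\infty$ and $\P(S_m<\Gamma(m))\le\delta$. For real $L\ge1$ put $\Gamma(L)=\Gamma(2^{\lfloor\log_2L\rfloor})$.

Cut a path $\gamma$ into consecutive \textbf{segments}, each of which ends as soon as it has visited $b$ blocks. Let $N_m(\gamma)$ be the number of complete segments, so that $\gamma$ visits at most $b(N_m(\gamma)+1)$ blocks. By \eqref{eq:Z} with $q=32d$, there is $c_0\in(0,1]$ such that
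\begin{equation}\label{eq:c0}
\P(|Z_{bk}|>K^{1/8})\le CK^{-2d}\qquad\text{for }k=\lceil c_0\log K\rceil .
\end{equation}

\begin{lemma}\label{lem:peierls}
If $\delta$ is small enough, the following holds for all $m$ and $k\ge1$. With probability at least $1-e^{-2dk/c_0}$, every path $\gamma$ starting in a given $m$-block satisfies $N_m(\gamma)<k$ or $N_m(\gamma)\le2|\gamma|/\Gamma(m)$.
\end{lemma}

\begin{proof}
The expected number of blocks in which a complete segment from a given block can end is at most $\E|Z_b|\le C$. For segments of length less than $\Gamma(m)$ it is at most $\E[|Z_b|;S_m<\Gamma(m)]\le C\sqrt\delta$. If $N_m(\gamma)=j>2|\gamma|/\Gamma(m)$, then at least half of the $j$ segments are of this second kind. By the BK inequality, such a path exists with probability at most $2^jC^j\delta^{j/4}$. Sum over $j\ge k$.
\end{proof}

We fix such a $\delta$.

\begin{lemma}\label{lem:growth}
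There are $K_0$ and $\sigma\in(0,\frac12]$ such that for all $m$ and all $K\ge K_0$,
\[
\P(S_{Km}<2\Gamma(m))\le1/K\qquad\text{and}\qquad\Gamma(Km)\ge K^{2\sigma}\Gamma(m).
\]
\end{lemma}

\begin{proof}
Let $k=\lceil c_0\log K\rceil\ge4$. Fix one of the $K^d$ $m$-blocks in $[0,Km)^d$, and let $\gamma$ be a $Km$-spread path from it with $|\gamma|<2\Gamma(m)$. Outside an event of probability $CK^{-2d}$ we have $N_m(\gamma)<k$ and $|Z_{bk}|\le K^{1/8}$. Then $\gamma$ visits at most $bk$ $m$-blocks, all in $Z_{bk}$.

A subpath with no edge of span at least $K^{7/8}m$ has diameter at most $bk(K^{7/8}+1)m<Km$. Two such subpaths cannot cover $\gamma$, so $\gamma$ has two edges of span at least $K^{7/8}m$. The number of particles in a block that produce such an edge is Poisson with mean at most $CK^{-7d/8}$. Reveal the blocks of $Z_{bk}$ one at a time. The probability of finding two such particles in the first $K^{1/8}$ blocks is at most $CK^{1/4-7d/4}$. Summing over the starting block gives $\P(S_{Km}<2\Gamma(m))\le CK^{-5/4}$, which proves the first bound.

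If also $K_0\ge1/\delta$, it follows that $\Gamma(Km)\ge2\Gamma(m)$ for all $K\ge K_0$. The second bound follows by iteration.
\end{proof}

Applying \eqref{eq:few} and a union bound over the blocks in $B(Am)$, we obtain
\begin{equation}\label{eq:cross}
\P\big(D(B(m),B(Am)^c)\le t\big)\le CA^{-d}+CA^d\,\P(S_m\le t).
\end{equation}
Lemma \ref{lem:growth} with $K\asymp\sqrt m$, followed by \eqref{eq:cross} with $A\asymp m^{1/(4d)}$, gives
\begin{equation}\label{eq:poly}
\P(S_m\le m^\sigma)\le Cm^{-1/2},\qquad\P\big(D(B(\sqrt r),B(r)^c)\le r^{\sigma/2}\big)\le Cr^{-c}\quad(r\ge1).
\end{equation}
Since \eqref{eq:few} covers both orientations, the bounds on $D$ in \eqref{eq:cross} and \eqref{eq:poly} also hold with the two sets exchanged.

\section{Upper Bounds on Activation Time}\label{sec:upper}

\subsection{Diameters of Boxes}

Define
\[
\diam_x(m)=\max\{D_{B_x(2m)}(y,z):y,z\in B_x(m),\ D_{B_x(m)}(y,z)<\infty\}.
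\]
This variable is at most $|B(m)|$ and depends only on the particles starting in $B_x(2m)$. Fix any $p\ge8d/\sigma$ and put $\Lambda(m)=\|\diam_o(m)\|_p$. The main result of this section is the following.

\begin{proposition}\label{prop:diam}
$\Lambda(n)\le C_p\Gamma(n)$ for all $n$.
\end{proposition}

We begin with two deterministic facts.

\begin{lemma}\label{lem:chain}
Let $n$ be large, let $\cH$ be a backbone at scale $n$, let $\sqrt n\le m\le n$, and let $y,z\in B(n^2/2)$.
\begin{enumerate}
\item There is a path from $\hat y$ to $\hat z$, within distance $3m$ of the line segment $[y,z]$, of length at most $\sum_{i=1}^k\diam_{x_i}(m)$. Here $k\le C(1+|y-z|/m)$, and the $x_i$ are points of the grid $\frac m{16}\Z^d$ within distance $m$ of evenly spaced points of $[y,z]$.
\item Let $\gamma$ be a path from $y$ to $z$ whose edges have span at most $m$ and whose $m$-spread subpaths have length greater than $s$. Then there is a path from $\cH\cap B_y(3bm)$ to $\cH\cap B_z(3bm)$, within distance $3bm$ of $\gamma$, of length at most $|\gamma|+2s$.
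\end{enumerate}
\end{lemma}

\begin{proof}
(1) Round evenly spaced points of $[y,z]$ to sites $y=y_0,\dots,y_k=z$ with $|y_{i-1}-y_i|\le m/16$. Let $x_i$ be a grid point nearest to $y_i$. Then $\hat y_{i-1},\hat y_i\in B_{x_i}(m/3)$, so they are joined in $B_{x_i}(m)$ by (H2). Now use the definition of $\diam_{x_i}(m)$.

(2) If $|y-z|\le2bm$, use the trivial path at $\hat y$. Otherwise the shortest initial and final $m$-spread pieces of $\gamma$ lie in the disjoint boxes $B_y(bm)$ and $B_z(bm)$. By (H3), the last site of the initial piece is reached from $\cH$, and the first site of the final piece reaches $\cH$, each in at most $s$ steps. Follow $\gamma$ in between.
\end{proof}

For $K\ge8$ and $m=n/K$, let $X_1$ be the maximum of $\diam_x(m)$ over the grid points $x\in B(2n)$. Let $X_2$ be the maximum of $\diam_x(m)\wedge\diam_{x'}(m)$ over pairs of such points with $|x-x'|>4m$. The two variables in a pair are independent, so
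\begin{equation}\label{eq:X}
\|X_1\|_p\le CK^{d/p}\Lambda(m),\qquad\|X_2\|_{2p}\le CK^{d/p}\Lambda(m).
\end{equation}
In Lemma \ref{lem:chain}(1), only boundedly many $x_i$ are within distance $4m$ of the point attaining $X_1$. Using (H3) as well, we get on $\cT_n$
\begin{equation}\label{eq:diam}
\diam_o(n)\le2s+\max_{h,h'\in\cH\cap B(n+s)}D_{B(2n)}(h,h')\le2s+CX_1+CKX_2 .
\end{equation}
In particular $\Lambda(n)\le3s+C_K\Lambda(n/K)$ for fixed $K$ and large $n$.

\subsection{From Diameters to Activation Times}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{thm:scale} given Proposition \ref{prop:diam}]
\emph{Doubling.} Fix $K$, and join a hub in $[0,n)^d$ to a hub outside $B(An)$ by Lemma \ref{lem:chain}(1) with $m=n/K$. By \eqref{eq:few} with $A$ large and Markov's inequality, with probability greater than $\frac12$ this path is $n$-spread and has length at most $C_K\Lambda(n/K)$. Hence $\Gamma(n)\le C_K\Gamma(n/K)$. Since also $\Gamma(n)\le\Gamma(K_0n)$, we get $\Gamma(2n)\asymp\Gamma(n)$.

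\emph{Part (1).} By \eqref{eq:cross}, Lemma \ref{lem:growth} and doubling, for each $\eps>0$ there is $c_\eps>0$ such that for large $L$,
\begin{equation}\label{eq:LB}
\P\big(D(B(c_\eps L),B(L)^c)\le c_\eps\Gamma(L)\big)\le\eps .
\end{equation}
This gives the first inclusion. For the second, take $L\le n<2L$. By \eqref{eq:cross} and \eqref{eq:poly}, outside an event of probability $CA^{-d}+o(1)$, all paths of length at most $s$ that start or end in $B(n)$ stay in $B(An)$. On $\cT_n$, properties (H3) and (H2) then give
\[
D(y,z)\le2s+\diam_o(8An)\qquad\text{for all $y,z\in B(n)$ with $D(y,z)<\infty$.}
\]
Apply Markov's inequality. Under $\P^+$ the same arguments apply, starting from the range of the planted particle.

\emph{Part (2).} Let $\cI$ be the set of sites with infinite in-cluster. By the ergodic theorem it has density $\rho_*$. We have $\rho_*>0$ because $\cH\subseteq\cI$, and $\rho_*<1$ because with positive probability no edge ends at $o$. By (H3) and \eqref{eq:poly}, the following holds with probability $1-o(1)$, uniformly in $x\in B(n)$:
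\begin{equation}\label{eq:attach}
\parbox{0.82\textwidth}{if $x$ has an infinite out-cluster (in-cluster), then it reaches (is reached from) a hub by a path of length at most $s$ in $B_x(2\sqrt n)$.}
\end{equation}
Hence $\cI\subseteq\cA(\infty)$ almost surely on $\mathcal S$. A site $x\in\cA(\infty)\setminus\cI$ has a finite in-cluster that contains $o$ or meets the range of the planted particle. The probability of this tends to $0$ as $|x|\to\infty$, which proves (2).

\emph{The bounds on $\Gamma$.} The lower bound is in Lemma \ref{lem:growth}. For the upper bound we gain a constant factor at each scale, as in \cite{CGS}. Let $D^{(n)}$ be the distance that uses all particles outside the reserve, and those first steps of reserve particles that have size at most $2n$. Put
\[
f(n)=\sup_{|y-z|\le n}\E D^{(n)}(\hat y,\hat z).
\]
Proposition \ref{prop:hubs} gives $\|D^{(n)}(\hat y,\hat z)\|_2\le Cn^d$ for $|y-z|\le n$. Let $\kappa>0$ be such that reserve first steps from $x$ to $x'$ have intensity at least $\kappa|x-x'|^{-2d}$.

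Suppose that $5n<|y-z|\le Kn$, and that $B_y(n)$ and $B_z(n)$ satisfy (H1). Consider the reserve first steps from hubs in $B_y(n)$ to hubs in $B_z(n)$. Their sizes lie in $(2n,2Kn]$. Thin them so that all pairs of hubs have equal intensity and the total intensity is $c\kappa K^{-2d}$. Given $\cH$ and $D^{(n)}$, one of them is present with probability $\pi=1-\exp(-c\kappa K^{-2d})$, and a randomly chosen one has uniformly distributed endpoints. Use it if it exists. Otherwise split $[y,z]$ into $K$ parts. Pairs with $|y-z|\le5n$ are split into five parts, and the failure of (H1) is handled by Cauchy--Schwarz. We obtain
\begin{equation}\label{eq:rec}
f(Kn)\le\max\{5,\ (1-\pi)K+\pi C_1\}f(n)+C_K,
\end{equation}
where $C_1$ depends only on the constant in (H1). Any $K>\max\{5,C_1\}$ gives $f(n)\le Cn^{\theta_2}$ along the powers of $K$, with $\theta_2<1$. Finally, $\Gamma(n)\le Cf(n)$ by \eqref{eq:LB} and Markov's inequality.
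\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus} given Proposition \ref{prop:diam}]
The events $\{x\in\cI\}$ are approximated by local events, so their covariances tend to $0$ with the distance. Thus $|W\cap\cI|/|W|\to\rho_*$ in probability as $|W|\to\infty$, uniformly over finite sets $W$. Similarly, a large set contains a site with infinite out-cluster with high probability. So, with probability close to $1$, the planted particle visits such a site within a bounded number of steps.

Give the sites of a fundamental domain containing $B(L/2-1)$ the projections of their particles in $\Z^d$. Paths in this domain are then paths on the torus. Choose $\eta>0$ with $(1-2\eta)^d\rho_*>\rho$. Apply \eqref{eq:attach}, and Lemma \ref{lem:chain}(1) with $\eta L/20\le m\le\eta L/10$. With probability close to $1$, all but $o(L^d)$ sites of $\cI\cap B((\frac12-\eta)L)$ are activated by time $C\Gamma(L)$.

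For the other bound, the steps have finite mean and $\Gamma(L)=o(L)$, so the planted particle moves a distance $o(L)$ by time $\Gamma(L)$. Explore the torus breadth first from a box around $o$. Lift each new site to the point of $\Z^d$ at which it is first discovered, and use the particles of that point. In this coupling, the set reached by paths of length at most $t$ on the torus lies in the projection of the corresponding set in $\Z^d$. Now apply \eqref{eq:LB} to a small multiple of $L$.

Finally, choose $\ell_0$ with $\lambda_c(\ell_0,Q)<\lambda/2$, and define $\cI_0$ like $\cI$ from half of the particles with lifespan $\ell_0$. Given $\cI_0$, the number of particles of the other half that start in $\cI_0$ and visit $o$ is Poisson. By symmetry, its mean is $\lambda/2$ times the expected number of sites of $\cI_0$ in the range of an independent $\ell$-step walk from $o$. This mean tends to infinity in probability as $\ell\to\infty$, by the first paragraph. Hence $\rho_*\to1$.
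\end{proof}

\subsection{Crossing an Annulus}

We next show that annuli cannot be crossed much faster than the diameter with probability tending to one. The idea is that such crossings would give one direction of free travel. Moving in that direction gives access to so many long jumps that all travel becomes free.

\begin{lemma}\label{lem:annulus}
Let $r\to\infty$ along a sequence of powers of $2$ such that $s(r)=o(\Lambda(r))$ and $\limsup\Lambda(r/K)/\Lambda(r)\le K^{-\sigma}$ for every $K$. Let $t_r=o(\Lambda(r))$. Then for some $K$, the probability $\P(D(B(r/K),B(r)^c)\le t_r)$ does not tend to $1$. The same holds with the two sets exchanged.
\end{lemma}

\begin{proof}
Suppose that the probability tends to $1$ for every $K$.

\emph{Step 1: a limit.} Let $I=[-\frac32,\frac32]^d$. For $x,y\in I\cap r^{-1}\Z^d$ put
\[
\Psi_r(x,y)=\mathbf 1_{\cT_r}\,D_{B(2r)}(\widehat{rx},\widehat{ry})/\Lambda(r),
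\]
and interpolate multilinearly. By Lemma \ref{lem:chain}(1), $\Psi_r(x,y)\le CX_1/\Lambda(r)$ when $|x-y|\le1/K$. By \eqref{eq:X}, $\limsup\|X_1\|_p/\Lambda(r)\le CK^{-\sigma/2}$. Together with the triangle inequality, this shows that $(\Psi_r)$ is tight in $C(I^2)$. Pass to a subsequence converging in law to $\Psi$. The limit satisfies the triangle inequality. For $\tau\le\frac32$ put
\[
\osc(\eta,\tau)=\sup\{\Psi(x,y):x,y\in[-\tau,\tau]^d,\ |x-y|\le\eta\},\qquad\osc(\eta)=\osc(\eta,\tfrac32).
\]
Then $\E\osc(\eta)\le C\eta^{\sigma/2}$.

\emph{Step 2: a free direction.} Fix $\zeta\in(0,\frac1{16}]$ and a large $K$, and let $m=r/K$. Let $F$ be the event that some path of length at most $t_r$, with edges of span at most $m$, goes from $B(m)$ to $B(\zeta r)^c$. With probability at least $c_K$, no edge of span greater than $m$ starts in $B(\zeta r)$. Harris' inequality gives
\[
c_K\P(F^c)\le\P\big(D(B(m),B(r)^c)>t_r\big)\to0 .
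\]
Stop the path on leaving $B(\zeta r)$, and apply Harris' inequality to the boundedly many blocks in which it may end. Along a subsequence we find a fixed $z$ with $\big||z|-\zeta\big|\le2/K$ such that, with probability tending to $1$, a path of this kind goes from $B(m)$ to $B_{rz}(m)$ inside $B(2\zeta r)$.

By translation and the symmetry $x\mapsto-x$, for each fixed $x\in I$ there are likewise such paths from near $rx$ to near $r(x\pm z)$, inside $B(7r/4)$. With the two sets exchanged, we use edges ending in $B(\zeta r)$ and reach the same conclusion. By \eqref{eq:poly}, Lemma \ref{lem:chain}(2) applies to these paths with probability tending to $1$. Hence, almost surely,
\[
\Psi(x,x\pm z)\le2\osc(C/K)
\]
whenever both points lie in $I$ at distance at least $C/K$ from its boundary.

Let $K\to\infty$ along a subsequence. We obtain a deterministic $z_\zeta$ with $|z_\zeta|=\zeta$ and $\Psi(x,x\pm z_\zeta)=0$. Let $e$ be a limit point of $z_\zeta/\zeta$ as $\zeta\to0$. By continuity and the triangle inequality, almost surely
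\begin{equation}\label{eq:free}
\Psi(x,x+te)=0\qquad\text{whenever $t\in\R$ and $x,x+te\in I$.}
\end{equation}

\emph{Step 3: the limit vanishes.} Let $\eta$ be small and $\eta'=\eta^{1+1/(8d)}$. Tile $\R^d$ by closed cubes of side $\eta'$. Let $U,V$ be two cubes that meet $[-\frac75,\frac75]^d$ and are at distance at most $\eta$. Consider the reserve particles whose first step goes from a hub in $r(U+4j\eta e)$ to a hub in $r(V+4j\eta e)$, for some integer $1\le j\le\eta^{-1/2}$. Given $\cH$ satisfying (H1), their number is Poisson with mean at least
\[
c\eta^{-1/2}(\eta'r)^{2d}(\eta r)^{-2d}=c\eta^{-1/4}.
\]
Pass to the limit and take a union bound. With probability at least $1-\eta$, for every such pair $U,V$ the function $\Psi$ has a zero in $(U+4j\eta e)\times(V+4j\eta e)$ for some such $j$. By \eqref{eq:free}, on this event
\[
\osc(\eta,\tau)\le2\osc(\eta',\tau+5\sqrt\eta)\qquad\text{for all }\tau\le\tfrac75 .
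\]
Iterate with $\eta_{k+1}=\eta_k'$, starting from a small $\eta_0$. With probability at least $1-\sum_k\eta_k$ we have $\osc(\eta_0,\frac54)\le2^k\osc(\eta_k)$ for all $k$. The right side tends to $0$ in mean, because $\eta_k$ decays doubly exponentially. If $\osc(\eta_0,\frac54)=0$, then $\Psi(x,y)=0$ for all $x,y\in[-\frac54,\frac54]^d$. Letting $\eta_0\to0$, we see that this holds almost surely.

\emph{Step 4: uniform integrability.} By Step 3 and the first inequality in \eqref{eq:diam}, $\diam_o(r)/\Lambda(r)\to0$ in probability. By the second inequality and Lemma \ref{lem:tame},
\[
\Lambda(r)\le3s+C\|X_1\|_p+\|\diam_o(r)\wedge CKX_2\|_p .
\]
For fixed $K$ the last term is $o(\Lambda(r))$, because $X_2/\Lambda(r)$ is bounded in $L^{2p}$. Thus $1\le CK^{-\sigma/2}$ for every $K\ge8$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:diam}}

Suppose that $\Lambda/\Gamma$ is unbounded. Let $n\to\infty$ along scales at which $\Lambda/\Gamma$ exceeds all its earlier values. Then $s(n)+\Gamma(n)=o(\Lambda(n))$, and by Lemma \ref{lem:growth},
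\begin{equation}\label{eq:record}
\frac{\Lambda(n)}{\Lambda(n/K)}\ge\frac{\Gamma(n)}{\Gamma(n/K)}\ge K^{2\sigma},\qquad K_0\le K\le n .
\end{equation}

\begin{claim}\label{claim}
Along any subsequence, if $t_n=o(\Lambda(n))$, then $\P(D(B(\sqrt n),B(n/4)^c)\le t_n)\to0$. The same holds with the two sets exchanged.
\end{claim}

\begin{proof}
The proof is the same for both orientations. If the claim fails, pass to a subsequence along which the probability is bounded below and all the limits
\[
\chi(K)=\lim_n\frac{\Lambda(n/K)}{\Lambda(n)},\qquad q(J,K)=\lim_n\P\big(D(B(n/J),B(n/K)^c)\le t_n\big)
\]
exist. By \eqref{eq:diam} and \eqref{eq:record}, $0<\chi(K)\le K^{-2\sigma}$ for large $K$. The function $q(K)=\inf_Jq(J,K)$ is nondecreasing, and $q(4)>0$. Splitting a path where it first leaves $B(n/K)$, the BK inequality gives, for $J>K>K'>4$,
\[
q(J,4)\le q(J,K)\,q(K',4)+C(K'/K)^d .
\]
The last term accounts for an edge from $B(n/K)$ to $B(n/K')^c$. Let $J$, $K$ and $K'$ tend to infinity in this order. We get $q(4)\le q(4)\lim_Kq(K)$, so $q(K)\to1$.

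For large $j$, let $K_j$ maximize $K^\sigma\chi(K)$ over $K\ge j$. Then $q(K_j)\to1$, and $\chi(K_jK)\le K^{-\sigma}\chi(K_j)$ for all $K$. If $n_j$ grows fast enough, the scales $r_j=n_j/K_j$ and the times $t_{n_j}$ contradict Lemma \ref{lem:annulus}.
\end{proof}

It follows that there is $c_1>0$ such that, for all large $n$ in our sequence,
\begin{equation}\label{eq:c1}
\P\big(D(B(\sqrt n),B(n/4)^c)\le c_1\Lambda(n)\big)\le\tfrac14 .
\end{equation}
We now show that $\P(S_n\le\Gamma(n))\le\delta$ for large $n$, which contradicts the definition of $\Gamma$. By \eqref{eq:few} we can fix $A$ so that, at a cost of $\delta/2$, it suffices to consider $n$-spread paths $\gamma$ in $B(An)$ with $|\gamma|\le\Gamma(n)$. Let $m=n/K$. We let $n\to\infty$ first and $K\to\infty$ afterwards. The constants below do not depend on $K$.

\medskip\noindent\emph{Case I: $\gamma$ has an edge $(x,y)$ of span greater than $m$.} The path has three sites at mutual distances greater than $n$, and two of them are on the same side of this edge. So either the part before the edge reaches $x$ from outside $B_x(n/4)$, or the part after it leaves $B_y(n/4)$. The expected number of such edges starting in $B(An)$ is at most $CK^d$. By the BK inequality and Claim \ref{claim}, this case has probability $o(1)$ for fixed $K$.

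\medskip\noindent\emph{Case II: all edges of $\gamma$ have span at most $m$.} Put $R=\Lambda(n)/\Lambda(m)$. Apply Lemma \ref{lem:peierls} with $k=\lceil c_0\log K\rceil$, and use \eqref{eq:record}. Outside an event of probability $CK^{-d}$, the path visits at most $N=CR$ $m$-blocks. For the $m$-block with corner $x$, let $\mathcal E_x$ be the event that there is a path in $B(An)$ from this block to a site outside $B_x(n/3)$ that has length at most $\Gamma(n)$, has edges of span at most $m$, and visits at most $N$ blocks. It remains to bound $\sum_x\P(\mathcal E_x)$.

Let $\mathcal F_x$ be the event that all of the following hold:
\begin{itemize}
\item[-] some set is a backbone at scale $n$;
\item[-] $\diam_z(m)\le K^{\sigma/4}\Lambda(m)$ for all grid points $z\in B(2An)$;
\item[-] every $m$-spread path starting in $B(An)$ has length greater than $s$;
\item[-] $D(B_x(\sqrt n),B_x(n/4)^c)>c_1\Lambda(n)$.
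\end{itemize}
The second condition fails with probability at most $CK^{d-p\sigma/4}\le CK^{-d}$. With Lemma \ref{lem:tame}, \eqref{eq:poly} and \eqref{eq:c1}, this gives $\P(\mathcal F_x)\ge\frac12$.

Regard the particles starting in one $m$-block as one coordinate. Let $\omega\in\mathcal E_x$, with a witnessing path $\gamma$ that ends at $y$. Let $\omega'\in\mathcal F_x$ differ from $\omega$ in exactly $j$ of the blocks visited by $\gamma$. Follow $\gamma$ until it enters one of these $j$ blocks, skip to the site after its last visit to that block, and continue in the same way. This produces at most $j+1$ subpaths that are present in $\omega'$. They lead from $x$ to $y$ with gaps of size at most $2m$.

In $\omega'$, apply Lemma \ref{lem:chain}(2) to each subpath and Lemma \ref{lem:chain}(1) to each gap. We obtain a path from $\hat x$ to $\hat y$, and therefore
\[
c_1\Lambda(n)\le\Gamma(n)+C(j+1)\big(s+K^{\sigma/4}\Lambda(m)\big).
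\]
For large $n$ we have $\Gamma(n)\le c_1\Lambda(n)/2$ and, by \eqref{eq:diam}, $s\le\Lambda(m)$. Hence $j\ge cRK^{-\sigma/4}$ when $K$ is large. Talagrand's inequality and \eqref{eq:record} now give
\[
\P(\mathcal E_x)\le2\exp(-cRK^{-\sigma/2})\le2\exp(-cK^\sigma).
\]
There are at most $CK^d$ blocks. So for large $K$ and $n$ the two cases together have probability less than $\delta/2$. This is the desired contradiction. \qed

\section{The Growth Exponent}\label{sec:exponent}

\subsection{Regular Kernels}

Assume that $Q$ is regular, and put $n_k=2^{k(k+1)/2}$.

\begin{proposition}\label{prop:mult}
There is $C$ such that for all $k$ and all powers $M_1,M_2$ of $2$,
\[
\frac{\Gamma(M_1n_k)}{\Gamma(M_2n_k)}\le C\,\frac{\Gamma(M_1)}{\Gamma(M_2)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:power} given Proposition \ref{prop:mult}]
Let $g(j)=\log_2\Gamma(2^j)$ and $j_k=k(k+1)/2$. Taking $M_1=1$ or $M_2=1$ gives
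\[
|g(j+j_k)-g(j)-g(j_k)|\le C\qquad\text{for all }j,k .
\]
By iteration, all limit points of $g(j)/j$ are within $C/j_k$ of $g(j_k)/j_k$. So $\theta=\lim g(j)/j$ exists and $|g(j_k)-\theta j_k|\le C$. The choice $j=k+1=j_{k+1}-j_k$ now gives $|g(j)-\theta j|\le3C$. Thus $\Gamma(L)\asymp L^\theta$, and $\theta\in(0,1)$ by Theorem \ref{thm:scale}.
\end{proof}

To prove Proposition \ref{prop:mult}, we couple two copies of the model so that paths in copy 2 can be imitated in copy 1. A point $x$ of copy 2 \textbf{corresponds} to the point $xM_1/M_2$ of copy 1. At level $k$ and in copy $i$ we write
\[
m=M_in_k,\qquad K=n_{k+1}/n_k=2^{k+1},\qquad s=s(m),\qquad r=m^{1/4},\qquad\Gamma^i_k=\Gamma(m).
\]
Let $u$ be the least power of $2$ that is at least $M_i\sqrt{n_k}$, and call the $u$-blocks \textbf{cells}. The $m$-blocks of the two copies correspond to each other, and so do the cells. A quantity is \textbf{negligible} if it is $O(K^{-j})$ for every $j$, uniformly in $M_1,M_2$. For example, $K^Cn_k^{-c}$ is negligible. No constant below depends on $M_1$, $M_2$ or $k$.

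Let $G_k$ be the graph generated by the particles whose steps all have size at most $m$. With probability bounded below, and independently of $G_k$, no other particle starts in a given box of radius $O(m)$. So upper bounds on probabilities of events in such a box pass from $G$ to $G_k$ at the cost of a constant factor. We refer to this as \textbf{truncation}.

A site $x$ is a \textbf{$k$-sender} if it reaches at least $s$ sites by paths of $G_k$ in $B_x(r)$. It is a \textbf{$k$-receiver} if it is reached from at least $s$ sites in this way. By (H3) and \eqref{eq:poly}, these events agree, up to probability $Cm^{-c}$, with the events that the out-cluster and the in-cluster of $x$ in $G$ are infinite.

A particle is \textbf{new} if its largest step has size in $(m,Km]$. A new particle $w$ is \textbf{useful} if exactly one step $(w_{j-1},w_j)$ has size greater than $r$, the site $w_0$ is a $k$-receiver, and one of $w_j,\dots,w_\ell$ is a $k$-sender. Its \textbf{type} is the pair $(U,V)$ of cells containing $w_{j-1}$ and $w_j$.

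\begin{lemma}\label{lem:coupling}
For each large $k_0$ the two copies can be coupled so that the following hold for all $k\ge k_0$.
\begin{enumerate}
\item The particles of $G_k$ in both copies, indexed by their starting points, jointly have range of dependence $O(m)$.
\item For fixed $A$, outside an event of negligible probability, the copies have equally many useful particles of each type $(U,V)$ with $U\subseteq B(AKm)$.
\end{enumerate}
The implied constants do not depend on $k_0$.
\end{lemma}

\begin{proof}
Given $G_k$, the number of useful particles of type $(U,V)$ in copy $i$ is Poisson with mean
\[
\mu_i(U,V)=\lambda\sum_{j=1}^\ell\ \sum_{\substack{x\in U,\ y\in V\\ m<|x-y|\le Km}}\phi_j(x)Q(x,y)\psi_j(y).
\]
Here $\phi_j(x)$ is the probability that a walk of $j-1$ steps from $x$ has no step larger than $r$ and ends at a $k$-receiver. Likewise, $\psi_j(y)$ is the probability that a walk of $\ell-j$ steps from $y$ has no step larger than $r$ and visits a $k$-sender.

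Sample the two copies of $G_{k_0}$ independently. To pass from $k$ to $k+1$, attach a unit-rate Poisson process on $\R_+$ to each type. Let copy $i$ have as many useful particles of that type as the process has points in $[0,\mu_i(U,V)]$. Sample their trajectories, and the other new particles, independently from their conditional laws. Each copy has the correct law. The new particles starting at a site depend only on auxiliary variables and earlier particles within distance $CKm$. Summing these ranges over the levels gives (1).

The fields $\phi_j,\psi_j$ are stationary, take values in $[0,1]$, and have range of dependence $O(r)$. Their means are $\rho_*+O(m^{-c})$ and $\pi_j+O(m^{-c})$, where $\pi_j$ is the probability that an independent walk of $\ell-j$ steps visits a site with infinite out-cluster. Their averages over a cell have variance $O((r/u)^d)=O(m^{-c})$.

View cells as cubes in $\R^d$. If all distances between points of $U$ and $V$ lie in $(m,Km]$, the regularity of $Q$ gives
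\[
\E|\mu_i(U,V)-\bar\mu(U,V)|\le Cn_k^{-c}\bar\mu(U,V),\qquad\bar\mu(U,V)=\lambda\rho_*\sum_{j=1}^\ell\pi_j\int_U\!\int_Va(y-x)\,dy\,dx .
\]
Since $a$ is homogeneous of degree $-2d$, the number $\bar\mu(U,V)$ is the same in both copies. Its sum over these types with $U\subseteq B(AKm)$ is $O(K^d)$. The remaining types involve steps of size within $2u$ of $m$ or $Km$, and have total intensity $O(K^du/m)$. So the probability of a mismatch is at most $\sum\E|\mu_1-\mu_2|\le CK^dn_k^{-c}$.
\end{proof}

For a site $x$ of copy 2, consider the sites of copy 1 within distance $r$ of the corresponding point that are both $k$-senders and $k$-receivers. Let $[x]_k$ be the first of them in lexicographic order, if there is one. Put $C_0=3b(\ell+1)$ and $R_k=\Gamma_k^1/\Gamma_k^2$, and define
\[
\eps_{k_0}=2^{\sigma k_0/2},\quad\eps_k=2^{-\sigma k}\ \ (k>k_0),\qquad\mathsf L_{k_0}=0,\quad\mathsf L_{k+1}=\mathsf L_k+k^3\eps_kR_k .
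\]
Call the $m$-block with corner $z$ \textbf{$k$-good} if the following holds for every path $(x_0,\dots,x_N)$ of $G_k$ in $B_z(C_0m)$ in copy 2, and all $s\le t\le t'\le N-s$. The sites $[x_t]_k$ and $[x_{t'}]_k$ exist, and in copy 1 there is a path of $G_k$ from the first to the second, inside the box corresponding to $B_z(2C_0m)$, of length at most
\[
\mathsf L_k(t'-t)+\eps_k\Gamma_k^1 .
\]

\begin{lemma}\label{lem:good}
If $k_0$ is large enough, then for all $k\ge k_0$ each block is $k$-good with probability at least $1-2^{-4dk}$.
\end{lemma}

\begin{proof}
We take $z=o$. At level $k_0$, apply (H1)--(H3) and Lemma \ref{lem:chain}(1) in copy 1, together with truncation. Outside an event of negligible probability, the sites $[x]_{k_0}$ exist and are joined by paths of length at most $2s$ plus a bounded number of diameters at scale $m$. Proposition \ref{prop:diam} holds for arbitrarily large $p$, so this length exceeds $\eps_{k_0}\Gamma^1_{k_0}$ with negligible probability.

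Assume the bound at level $k$, and consider the following events.
\begin{itemize}
\item[(E1)] The blocks that meet $B(C_0Km)$ and are not $k$-good lie in a single box of radius $Cm$.
\item[(E2)] The useful particles match as in Lemma \ref{lem:coupling}(2), for all $U\subseteq B(2C_0Km)$.
\item[(E3)] The sites $[x]_k$ and $[x]_{k+1}$ exist for all $x\in B(C_0Km)$. In copy 1, if $y$ is a sender and $y'$ a receiver in $B(\frac32C_0Km)$, each of level $k$ or $k+1$, then some path of $G_{k+1}$ in $B(2C_0Km)$ joins $y$ to $y'$ and has length at most
\[
\Gamma_k^1\min\big\{K^{\sigma/2}(1+|y-y'|/m),\ K^{-1}(1+|y-y'|/u)\big\}.
\]
\item[(E4)] In copy 2, every new particle starting in $B(C_0Km)$ has only one step larger than $r$, and no other new particle starts within distance $r$ of its trajectory. Every path of $G_k$ of length at most $2s$ that starts or ends at a site of this trajectory stays within distance $r$ of that site.
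\item[(E5)] In copy 2, at most $k^2$ new particles start in each block meeting $B(C_0Km)$. Every path $\gamma$ starting in such a block has $N_m(\gamma)\le k^2+2|\gamma|/\Gamma_k^2$, and has $|\gamma|>s$ if it is $m$-spread.
\end{itemize}

By Lemma \ref{lem:coupling}(1), (E1) fails with probability at most $CK^{2d}2^{-8dk}$. The other events fail with negligible probability, for the following reasons. In (E3), existence follows from (H1), (H2) and truncation in each box of radius $2r$, at both levels. The length bound follows from (H3), Lemma \ref{lem:chain}(1) at the scales $m$ and $u$, and truncation at level $k+1$. Indeed, by Proposition \ref{prop:diam} we may assume that all relevant diameters are at most $K^{\sigma/4}\Gamma(m)$ and $n_k^{\sigma/2}\Gamma(u)$ respectively, while Lemma \ref{lem:growth} gives $s+\Gamma(u)\le Cn_k^{-\sigma}\Gamma(m)$. For (E4), the new particles are independent of $G_k$, and \eqref{eq:poly} bounds the expected number of offending particles by $CK^dm^{-c}$. For (E5), use Poisson tails, Lemma \ref{lem:peierls} and \eqref{eq:poly}.

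For large $k_0$ the total failure probability is at most $2^{-4d(k+1)}$. It remains to show that (E1)--(E5) imply goodness at level $k+1$.

Let $(x_0,\dots,x_N)$ and $t\le t'$ be as in the definition at level $k+1$. Call an edge of this path new if it is not in $G_k$. Its \textbf{stretch} consists of that edge and the $s$ edges on either side, as far as they exist. By (E4), the stretches are edge-disjoint. Cut $(x_t,\dots,x_{t'})$ at the ends of its segments at scale $m$ and at the ends of the stretches. By (E5), the number of pieces is at most
\[
T=Ck^2\big(k^2+(t'-t)/\Gamma_k^2\big).
\]
For a piece from $x$ to $x'$, we join $[x]_k$ to $[x']_k$ in copy 1 as follows.

\emph{Pieces outside the stretches.} Extend the piece by $s$ edges on both sides. The result is a path of $G_k$, and it visits at most $3b$ blocks by (E5). Its edges have span at most $\ell m$, so it stays within distance $C_0m$ of the corner of the block containing $x$. If that block is $k$-good, the cost is at most $\mathsf L_k$ times the length of the piece, plus $\eps_k\Gamma_k^1$.

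\emph{Pieces inside a stretch.} If $|x-x'|\le(\ell+2)r$, then (E3) gives a cost of at most $CK^{-1}\Gamma_k^1$. Otherwise, by (E4), the piece contains the new edge, and the particle producing this edge visits its head after the large step. The $s$ edges on either side show that the tail is a $k$-receiver and the head is a $k$-sender. So the particle is useful. By (E2), copy 1 has a useful particle of the same type. It provides an edge from a receiver within distance $Cu$ of $[x]_k$ to a sender within distance $Cu$ of $[x']_k$. By (E3), in both cases the cost is at most $1+CK^{-1}\Gamma_k^1\le\eps_k\Gamma_k^1$.

If some pieces of the first kind start in blocks that are not good, go directly from the start of the first such piece to the end of the last. By (E1) and (E3) this costs at most $CK^{\sigma/2}\Gamma_k^1$. The same bound covers the passage from $[x_t]_{k+1}$ to $[x_t]_k$ and from $[x_{t'}]_k$ to $[x_{t'}]_{k+1}$. All these paths lie in $B(2C_0Km)$. Since $\eps_k\le K^{\sigma/2}$, their total length is at most
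\[
\mathsf L_k(t'-t)+T\eps_k\Gamma_k^1+CK^{\sigma/2}\Gamma_k^1\le\mathsf L_{k+1}(t'-t)+K^\sigma\Gamma_k^1 .
\]
By Lemma \ref{lem:growth}, $K^\sigma\Gamma_k^1\le K^{-\sigma}\Gamma_{k+1}^1=\eps_{k+1}\Gamma_{k+1}^1$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Fix $k_0$ as in Lemma \ref{lem:good}, let $k$ be large, and let $y=(2m,0,\dots,0)$ in copy 2. Use Lemma \ref{lem:chain}(1), Proposition \ref{prop:diam} and truncation. With probability at least $0.9$, there is a path of $G_k$ in $B(C_0m)$ from $B(\sqrt u)$ to $B_y(\sqrt u)$ of length at most $C\Gamma_k^2$. By \eqref{eq:poly}, with high probability its first $s$ edges stay in $B(u)$ and its last $s$ edges stay in $B_y(u)$. By Lemma \ref{lem:good}, with probability at least $\frac34$ we have in copy 1
\[
D(B(2u),B(m)^c)\le C\mathsf L_k\Gamma_k^2+\eps_k\Gamma_k^1 .
\]
By \eqref{eq:LB}, the left side exceeds $c\Gamma_k^1$ with probability at least $\frac12$. Hence $R_k\le C\mathsf L_k$ for all $k\ge k_1$, where $k_1$ does not depend on $M_1,M_2$. For these $k$,
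\[
\mathsf L_{k+1}\le(1+Ck^32^{-\sigma k})\mathsf L_k,
\]
so $R_k\le C\mathsf L_{k_1}$. For $k\le k_1$, doubling gives $R_k\le C\Gamma(M_1)/\Gamma(M_2)$, and hence the same bound for $\mathsf L_{k_1}$.
\end{proof}

\subsection{A Kernel without an Exponent}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Choose $\eps>0$ so small that $\lambda'=\lambda(1-\eps)^\ell>\lambda_c(\ell,Q_0)$. For $\beta>0$ and a set $I$ of positive integers, put
\[
Q_I(o,x)=(1-\eps)Q_0(o,x)+\beta\mathbf 1_{\{|x|\in I\}}|x|^{-2d},\qquad x\ne o,
\]
and place the remaining mass at $o$. We take $\min I$ so large that the second term has total mass at most $\eps$. The $(Q_I,\lambda)$ model contains the $(Q_0,\lambda')$ model, and $\lambda>\lambda_c(\ell,Q_I)$. Write $F_I(n,t)=\P(D(o,B(n/2)^c)\le t)$ for the kernel $Q_I$.

Suppose that $I$ is finite. For all sufficiently large $m$, the estimates of Section \ref{sec:lower} use only the tail of $Q_I$ and a lower bound on the survival probability. Neither depends on $\beta$ or $I$. Thus there is $\sigma_0>0$, independent of $\beta$ and $I$, such that $F_I(n,n^{\sigma_0})\to0$.

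Suppose that $I$ contains all large integers. Build the hubs from the $(Q_0,\lambda')$ model, and use as reserve the particles whose first step comes from the second term of $Q_I$. For large $n$, \eqref{eq:rec} holds with $\kappa=\lambda\beta$, and $C_1$ does not depend on $\beta$ or $I$. Fix $K$ with $\max\{5,1+C_1\}<K^{\sigma_0/2}$, and then fix $\beta$ with $(1-\pi)K\le1$. Then $f(n)=o(n^{\sigma_0/2})$ along the powers of $K$. Some site is a hub with a probability $c_2>0$ that does not depend on $I$. By translation invariance, $\limsup_nF_I(n,n^{\sigma_0/2})\ge c_2$.

Changing $I$ only beyond $N$ changes $F_I(n,t)$ by at most $Cn^dN^{-d}$. So we can build $I$ from alternating intervals and gaps, of rapidly growing lengths, with two properties. Along one sequence $F_I(n,n^{\sigma_0})\to0$, and along another $F_I(n,n^{\sigma_0/2})\ge c_2/2$. By Theorem \ref{thm:scale}, $\Gamma(n)\ge cn^{\sigma_0}$ along the first sequence and $\Gamma(n)\le Cn^{\sigma_0/2}$ along the second.
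\end{proof}

\appendix
\section{Percolation}\label{app}

We prove Proposition \ref{prop:hubs} by the dynamic renormalization of Grimmett and Marstrand \cite{GM}. Related arguments for undirected percolation appear in \cite{Ba2}, with long edges, and in \cite{MT}, without reflection symmetries. Here the shape of the blocks is chosen by a fixed point argument.

We use a standard fact about Bernoulli site percolation on $\Z^d$; see \cite{DP} and \cite[Section 7.4]{Gr}.
\begin{itemize}
\item[(P)] There is $p_0<1$ such that, for $p\ge p_0$, the following holds with probability at least $1-Ce^{-cu}$. The infinite cluster contains at least half of $B(u)$, and any two of its sites in $B(u)$ are joined by an open path in $B(2u)$. The density of the infinite cluster tends to $1$ as $p\to1$.
\end{itemize}
In this appendix $\|\cdot\|$ is the Euclidean norm, $\xi=1/(8d)$, and $Q(U,V)=\sum_{x\in U,y\in V}Q(x,y)$. Given $m$ and an independent family of particles of density $\eta$, call $y$ a \textbf{seed} if the particles of that family starting at $y$ visit all of $B_y(m)$.

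\begin{lemma}\label{lem:step}
Let $\lambda_0>\lambda_c$ and $\eta,\eps>0$. There are $m$, an invertible matrix $T$ and a finite set $\mathcal U$ of Euclidean unit vectors such that $E=\{x\in\Z^d:\|Tx\|<2\}$ contains $B(m)$ and:
\begin{enumerate}
\item for every $v\in\R^d$, some $u\in\mathcal U$ has $\langle u,v\rangle\ge\|v\|/\sqrt{2d}$;
\item for every $u\in\mathcal U$, at density $\lambda_0$ and with probability greater than $1-\eps$, there is a path in $E$ from $B(m)$ to a seed in $W_u=\{y:\|Ty-u\|<\xi\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the compact convex set of positive semidefinite matrices of trace $1$. Choose $N=N(d)$ such that the unit sphere of every subspace of $\R^d$ has a $\xi/2$-net of at most $N$ points. Fix $\lambda_0'\in(\lambda_c,\lambda_0)$, and let $\mathcal O$ be the out-cluster of $B(m)$ at density $\lambda_0'$. By ergodicity we can fix $m$ with $\P(|\mathcal O|<\infty)<(\eps/2)^N$.

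We first show that, for one large $n$ and every $P\in\mathcal P$, property (2) holds with $T=P/n$ for some unit vector $u$ in the range of $P$. Put
\[
E_P=\{x:\|Px\|<n\},\qquad S_P=\{y:|\,\|Py\|-n|<\xi n/2\}.
\]
Let $x\in E_P$, and let $z\in\R^d$ be a nearest point with $\|Pz\|=n$. The operator norm of $P$ lies in $[1/d,1]$. Hence $t=\|x-z\|\le dn$, and $S_P$ contains the open ball of radius $\xi n/2$ around $z$. So $S_P$ contains at least $c(1+t)^d$ sites other than $x$ within distance $C(1+t)$ of $x$, and
\begin{equation}\label{eq:shell}
Q(x,S_P)\ge c(1+t)^{-d}\ge c'\max\{n^{-d},Q(x,E_P^c)\}.
\end{equation}

Let $\cC$ be the set reached from $B(m)$ at density $\lambda_0'$ by particles whose trajectories stay in $E_P$. Fix $M$. If $Q(\cC,S_P)\le NM$, then by \eqref{eq:shell} the set $\cC$ is finite and equals $\mathcal O$ with conditional probability at least $e^{-CM}$. Thus, for every $k$,
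\[
\P(Q(\cC,S_P)\le NM)\le\P(|\cC|<k)+e^{CM}\P(k\le|\mathcal O|<\infty).
\]
The set $E_P$ contains the open ball of radius $n$, so $\P(|\cC|<k)\to\P(|\mathcal O|<k)$ uniformly in $P$. For $k$ and then $n$ large, the right side is less than $(\eps/2)^N$.

At most $N$ sets $W_u$, with $u$ in the range of $P$, cover $S_P$. By Harris' inequality, one of them satisfies $Q(\cC,W_u)>M$ with probability greater than $1-\eps/2$. Now add the remaining density $\lambda_0-\lambda_0'$. Each $y\in W_u$, independently, is a seed and is hit by a first step from $\cC$ with probability at least $c\,Q(\cC,y)$. Here we used $Q(\cC,y)\le1$, and $c$ depends on $m$ and $\eta$ but not on $M$ or $n$. Choosing $M$ with $e^{-cM}<\eps/2$ proves the assertion.

The event in (2) is witnessed by a finite path and strict inequalities, so its probability is lower semicontinuous in $P$. By compactness, there is a finite open cover $(O_i)$ of $\mathcal P$ with unit vectors $u_i$ such that, for $P\in O_i$, the vector $u_i$ satisfies (2) and is within distance $\xi$ of the range of $P$. Let $(\varphi_i)$ be a subordinate partition of unity, and put $H(P)=\sum_i\varphi_i(P)u_iu_i^{\mathsf T}$.

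Map $P$ to the point of $\mathcal P$ nearest to $P-H(P)$ in the Hilbert--Schmidt norm. By Brouwer's theorem this map has a fixed point $P$. Writing $H=H(P)$, we have $\tr(HP)\le\tr(HP')$ for all $P'\in\mathcal P$. So the range of $P$ lies in the eigenspace of the least eigenvalue $\mu$ of $H$. If $\Pi$ is the orthogonal projection onto this range, then
\[
d\mu\ge\tr(H\Pi)=\sum_i\varphi_i(P)\|\Pi u_i\|^2\ge1-\xi^2 .
\]
Hence $\mu\ge1/(2d)$. A unit vector $v\in\ker P$ would satisfy $\langle v,Hv\rangle\le\xi^2<\mu$, so $P$ is invertible. Take $T=P/n$ and $\mathcal U=\{\pm u_i:\varphi_i(P)>0\}$. Property (1) follows from the bound on $\mu$, and (2) holds for $-u_i$ by symmetry.
\end{proof}

\begin{lemma}\label{lem:LRO}
Let $\lambda_1>\lambda_c$ and $\eps_1>0$. There is $r$ such that the following holds for all large $n$ and all $x,y\in B(n)$. At density $\lambda_1$, with probability at least $1-\eps_1$, there is a path in $B(3n)$ from $B_x(r)$ to $B_y(r)$.
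\end{lemma}

\begin{proof}
Fix $\lambda_0\in(\lambda_c,\lambda_1)$, and apply Lemma \ref{lem:step} with $\eta\le\lambda_0$ and $\eps$ to be chosen. We grow a finite set $R$ of sites reached from $B_x(m)$, starting with $R=B_x(m)$. At all times, the particles of density $\lambda_0$ at sites outside $R$ are unrevealed.

Suppose that $B_z(m)\subseteq R$. A \textbf{move} from $z$ in direction $u\in\mathcal U$ gives each site of $z+E$ two fresh families of particles of density $\eta$. Use the first family at sites of $R$, and the particles of density $\lambda_0$ elsewhere. Add to $R$ all sites reached from it by paths in $z+E$. The second family determines the seeds. The move succeeds if $R$ now contains a seed $z'\in z+W_u$. In that case we add $B_{z'}(m)$ to $R$ and continue from $z'$.

To bound the failure probability, condition on the seeds and on the particles outside the old set $R$. Let $V_0$ be the set of sites that reach a seed in $z+W_u$ inside $(z+E)\setminus R$. Let $X$ be the expected number, at density $1$, of particles that start in $R\cap(z+E)$ and visit $V_0$. Put $X=\infty$ if $R$ already contains a seed in $z+W_u$. The move fails with probability $\E e^{-\eta X}$. If the first family had density $\lambda_0$, Lemma \ref{lem:step}(2) would apply, so $\E e^{-\lambda_0X}\le\eps$. By Jensen's inequality, the move fails with probability at most $\eps^{\eta/\lambda_0}$, whatever the past.

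Say that $z$ is near $v\in\Z^d$ if $t=\|v-T(z-x)\|\le\sqrt{2d}$. If it is not, Lemma \ref{lem:step}(1) gives $u$ with
\[
\|v-T(z-x)-u\|^2\le t^2-\frac{2t}{\sqrt{2d}}+1\le t^2-\frac t{\sqrt{2d}}\le(t-2\xi)^2 .
\]
A successful move in this direction decreases $t$ by at least $\xi$. So at most $8d$ successful moves lead from a site near a neighbour of $v$ to a site near $v$.

Let $V=\{v\in\Z^d:|x+T^{-1}v|\le2n\}$, and declare $0$ occupied. As long as some untested $v\in V$ has an occupied neighbour, test $v$ by these moves, and declare it occupied if they all succeed. Each lattice site receives a number of fresh families bounded in terms of $d$. We can therefore fix $\eta$, independently of $\eps$, so that the total density is at most $\lambda_1$.

The occupied set dominates the cluster of $0$ in site percolation on $V$ with parameter $1-8d\eps^{\eta/\lambda_0}$. Let $v$ be a lattice point nearest to $T(y-x)$. Apply (P) in boxes of radius $\sqrt n$ along the line segment from $0$ to $v$. For small $\eps$ and large $n$, the vertex $v$ is occupied with probability at least $1-\eps_1$. In that case $R$ meets $B_y(r)$ for some $r\ge m$ depending only on $m$ and $T$. For large $n$ the whole construction stays in $B(3n)$.
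\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hubs}]
Split the particles into three independent families of positive density. The first has density $\lambda_1>\lambda_c$, and the third is the reserve. Take $r$ from Lemma \ref{lem:LRO}, and let $n_0$ be large. For $v\in\Z^d$, let $h_v$ be the first site $h\in B_{n_0v}(n_0/3)$, if there is one, such that the second family produces all edges between sites of $B_h(r)$. Such a site exists with probability tending to $1$ as $n_0\to\infty$.

Call $v$ open if, for each neighbour $v'$, the sites $h_v$ and $h_{v'}$ exist and the first two families contain a path from $h_v$ to $h_{v'}$ in $B_{n_0v}(6n_0)$. Conditioning on the second family and applying Lemma \ref{lem:LRO}, we see that $v$ is open with probability at least $1-2d\eps_1-o(1)$. The range of dependence of this field is bounded independently of $\eps_1$ and $n_0$.

By \cite{LSS}, a field with bounded range of dependence and marginals close enough to $1$ dominates site percolation with parameter $p_0$. Choose $\eps_1$ and $n_0$ accordingly, and realize the domination independently of the reserve. Let $\cH$ consist of the sites $h_v$ with $v$ in the infinite cluster of the dominated percolation. Then (H1) and (H2) follow from (P).
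\end{proof}

\end{document}
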